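\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Divergence sets need not be tube null]{Divergence sets for spherical Fourier integrals need not be tube null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 2$ we construct a compact set $E\subset\RR^d$ of Hausdorff dimension $d-1$ which is not tube null, although the spherical Fourier integrals of a continuous function supported far from $E$ diverge at every point of $E$. This answers the question left open by Carbery, Soria and Vargas. An affine image of $E$ is a divergence set for the localisation problem only if the map is a similarity, so divergence sets have no affinely invariant description at all. We also prove that localisation holds on random Cantor sets down to the critical dimension $d-1$. The proofs use Riesz products, an incidence bound for quadrics, and matrix concentration.
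\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$ and let $B$ be the open unit ball of $\RR^d$. A tube $T$ of width $w(T)>0$ consists of the points at distance less than $w(T)/2$ from a line. A set is \emph{tube null} if it has countable covers by tubes $T_i$ with $\sum_i w(T_i)^{d-1}$ as small as we please.

These sets were introduced to describe the failure of Riemann's localisation principle for the spherical integrals
\[
S_Rf(x)=\int_{|\xi|<R}\widehat f(\xi)e^{2\pi i x\cdot\xi}\,d\xi .
\]
If $f\in L^2(\RR^d)$ vanishes on $B$, then $S_Rf\to0$ almost everywhere on $B$ as $R\to\infty$ \cite{cs}, but not necessarily everywhere. A set $E\subset B$ is a \emph{set of divergence for the localisation problem} (SDLP) if, for some such $f$, the integrals $S_Rf(x)$ diverge at every $x\in E$. Carbery, Soria and Vargas \cite[Theorem 4]{csv} proved that all tube null subsets of $B$ are of this kind. Whether every SDLP is tube null has remained open, as has the wider problem of characterising these sets; see \cite{csv, ss, chen, pssw}.

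A set is not tube null if it carries a probability measure $\mu$ with
\begin{equation}\label{tube}
\sup_T\frac{\mu(T)}{w(T)^{d-1}}<\infty .
\end{equation}
Radial examples of every dimension in $(d-1/2,d)$ were found in \cite{csv}. Shmerkin and Suomala \cite{ss} reached dimension $d-1$ with random Cantor sets. This is optimal, since sets of finite $\mathcal H^{d-1}$ measure are tube null \cite{csv}. Further results on the mass that a set can put in tubes are due to Carbery \cite{c}, Orponen \cite{o} and Chen \cite{chen}.

To deduce that localisation holds $\mu$-almost everywhere one uses, as in \cite{csv}, the stronger estimate
\begin{equation}\label{trace}
\int|\widehat{g\,d\sigma}(Rx)|^2\,d\mu(x)\leq CR^{1-d}\|g\|^2_{L^2(S^{d-1})},\qquad R>0 .
\end{equation}
That \eqref{tube} implies \eqref{trace} is a form of the Mizohata--Takeuchi conjecture. The conjecture holds for radial measures \cite{brv,csv}, but Cairo \cite{cairo} disproved it in general (see also \cite{cz,bkno}), and it is now known to fail by a power of $R$ \cite{power}. This suggests that tube nullity may be the wrong condition, although to our knowledge no consequence for divergence sets has been drawn. It leaves room for some other geometric condition to take its place.

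We show that tube nullity is indeed the wrong condition, and that no affinely invariant condition can replace it. Say that a measure $\mu$ has the \emph{localisation property} if, whenever $f\in L^2(\RR^d)$ vanishes on an open set $V$, we have $S_Rf(x)\to0$ for $\mu$-almost every $x\in V$. Every SDLP is a null set for such a measure.

\begin{theorem}\label{main}
Let $d\geq2$ and $\eps>0$. There are a compact set $E\subset B$ of Hausdorff dimension $d-1$ and a Borel probability measure $\mu$ on $E$ with the following properties.
\begin{enumerate}[(i)]
\item $\mu(T)\leq(1+\eps)(w(T)/2)^{d-1}$ for every tube $T$.
\item For every nonempty open set $U\subset\RR^d$ there is a continuous function $f$, compactly supported in $U$, such that
\[
\limsup_{R\to\infty}|S_Rf(x)|=\infty\quad\text{for every }x\in E .
\]
\item If an invertible affine map $A$ is not a similarity, then the image measure $A_*\mu$ has the localisation property.
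\end{enumerate}
\end{theorem}

Since $B$ lies in one tube of width $2$, part (i) says that $E$ is almost as expensive to cover by tubes as the whole ball. Part (iii) says that localisation holds $\mu$-almost everywhere as soon as the ball in the definition of $S_R$ is replaced by a centred ellipsoid of any other shape.

\begin{corollary}\label{cor}
The set $E$ is an SDLP and is not tube null. If $A$ is an invertible affine map with $A(E)\subset B$, then $A(E)$ is an SDLP if and only if $A$ is a similarity.
\end{corollary}

Thus one cannot decide whether a set is an SDLP from its tube nullity, from the vanishing of its Hausdorff measures or Riesz capacities, or from the rates of Fourier decay of the measures it carries.

The corollary also shows that the least Hausdorff dimension of a subset of $B$ which is not an SDLP is exactly $d-1$. The best earlier bound that we know of is $d-1/2$, from the radial sets of \cite{csv}. Our second result shows that $d-1$ is the threshold for random sets as well. It concerns the random Cantor sets of \cite{chen}, which include those of \cite{ss} and are recalled in Section \ref{sec:cantor}.

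\begin{theorem}\label{random}
Let $\mu$ be the natural measure on a random Cantor set whose $n$th generation has $P_n$ cubes of side $r_n$, and put $\beta_n=P_nr_n^{d-1}$. If
\begin{equation}\label{sum}
\sum_{n\geq1}\sqrt{n/\beta_n}<\infty ,
\end{equation}
then almost surely $\mu$ and all its images under invertible affine maps satisfy \eqref{trace} and have the localisation property.
\end{theorem}

Condition \eqref{sum} is the one under which \eqref{tube} is proved in \cite{ss}. It holds whenever the Cantor set has Hausdorff dimension greater than $d-1$. It also holds when $\beta_n\asymp n^4$, and then the Hausdorff and box dimensions equal $d-1$. In contrast, if $\liminf\beta_n<\infty$, then the set has finite $\mathcal H^{d-1}$ measure, and so its copies in $B$ are sets of divergence. For a different class of random weights, Mulherkar \cite{mul} proved Mizohata--Takeuchi estimates with a loss of $R^{\eps}$. Our application requires an estimate without any loss.

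The measure in Theorem \ref{main} is built by alternately multiplying by a Riesz product and thinning out at random. The idea of using a weight whose spectrum consists of signed sums of many points of the sphere, few of them on any hyperplane, is Cairo's \cite{cairo}. The additional point here is that, for generic points, unit spheres are the \emph{only} quadrics which carry much of this spectrum. This yields upper bounds for all other ellipsoids, uniformly in their size.

In Section \ref{sec:cantor} we fix notation, state the main lemmas and deduce the theorems from them. The lemmas about spheres and quadrics are proved in Section \ref{sec:geo}, and those involving random choices in Section \ref{sec:prob}.

\section{Cantor sets and their localisation properties}\label{sec:cantor}

We begin with the model of \cite{chen}. Fix integers $2\leq M_n\leq M$ and $1\leq N_n\leq M_n^d$, and put $r_n=(M_1\cdots M_n)^{-1}$ and $P_n=N_1\cdots N_n$. Generation $0$ is the cube $[0,1)^d$. To form generation $n$, divide each cube of generation $n-1$ into $M_n^d$ half-open cubes of side $r_n$ and keep $N_n$ of them at random. Given the past, the choices in different cubes are independent, and each subcube is kept with probability $N_n/M_n^d$. Let $\mu_n$ be the function equal to $(P_nr_n^d)^{-1}$ on the cubes of generation $n$ and to $0$ elsewhere. We identify functions with the measures of which they are densities. The weak limit $\mu$ of $\mu_n$ is the \emph{natural measure}, and its support is the random Cantor set.

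Write $e(t)=e^{2\pi it}$, $e_\eta(x)=e(\eta\cdot x)$ and $\widehat\nu(\xi)=\int e(-x\cdot\xi)\,d\nu(x)$. A \emph{trigonometric polynomial} is a finite linear combination of the functions $e_\eta$, $\eta\in\RR^d$. Fix a smooth probability density $\psi$, supported in $B$ and positive for $|x|\leq1/2$, and let $\psi_r(x)=r^{-d}\psi(x/r)$. The letter $\cK$ always denotes a nonempty compact subset of $GL_d(\RR)$. Constants $C$ may change from line to line, and depend only on $d$ and on the set $\cK$ under consideration unless we say otherwise.

Let $\Sigma_\rho$ be the sphere of radius $\rho$ about the origin, with surface measure $\sigma$. We will use that $\sigma(\Sigma_\rho\cap B(y,t))\leq Ct^{d-1}$ for all $\rho,y,t$. For $g\in L^2(\Sigma_\rho)$ put $\cE g(x)=\int g(\xi)e(x\cdot\xi)\,d\sigma(\xi)$. Given a finite real measure $\nu$ and $A\in GL_d(\RR)$, let $\Gamma_{A,\rho}(\nu)$ be the self-adjoint operator on $L^2(\Sigma_\rho)$ with kernel $\widehat\nu(A^t(\xi-\eta))$. Then
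\begin{equation}\label{form}
\langle\Gamma_{A,\rho}(\nu)g,g\rangle=\int|\cE g(Ax)|^2\,d\nu(x).
\end{equation}
We define
\[
\|\nu\|_{A,\rho}=\|\Gamma_{A,\rho}(\nu)\|,\qquad
\|\nu\|_{\cK}=\sup_{A\in\cK,\ \rho>0}\|\nu\|_{A,\rho},
\]
and abbreviate $\|\nu\|_{\{A\}}$ to $\|\nu\|_A$. By \eqref{form} these seminorms are translation invariant, monotone on positive measures, and lower semicontinuous under weak convergence. By rescaling, $A_*\mu$ satisfies \eqref{trace} exactly when $\|\mu\|_A<\infty$. For a bounded Borel function $\nu$ of compact support we also put
\[
\|\nu\|_X=\sup_{\ell}\Big|\int_\ell\nu\,d\mathcal H^1\Big|,
\]
where $\ell$ runs over all lines.

The first two lemmas are known, and we include their short proofs. The first is the trace inequality of Agmon and H\"ormander \cite{ah}. The principle behind the second comes from \cite{csv}.

\begin{lemma}\label{AH}
If a bounded real function $\nu$ is supported in a ball of radius $r$, then $\|\nu\|_\cK\leq Cr\|\nu\|_\infty$.
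\end{lemma}

\begin{proof}
Split $\Sigma_\rho$ into $2d$ pieces, on each of which $\pm\xi_j\geq\rho/\sqrt d$ for a fixed $j$ and a fixed sign. If $g$ is supported on one piece, Plancherel's theorem in the other variables gives $\int_{\{x_j=t\}}|\cE g|^2\leq\sqrt d\,\|g\|_2^2$ for all $t$. Hence, for any $g$, the integral of $|\cE g|^2$ over a ball of radius $r$ is at most $Cr\|g\|_2^2$. Now change variables in \eqref{form}.
\end{proof}

\begin{lemma}\label{loc}
Let $\mu$ be a finite positive measure with $\|\mu\|_A<\infty$. Then every translate of $A_*\mu$ has the localisation property.
\end{lemma}

\begin{proof}
It suffices to treat $\mu$ itself, with $A$ the identity. Let $f\in L^2$ vanish on the open set $V$, and consider the even function
\[
u_x(\rho)=\int_{\Sigma_{|\rho|}}\widehat f(\xi)e(x\cdot\xi)\,d\sigma(\xi),
\]
defined for almost every $\rho\in\RR$. Then $S_Rf(x)=\frac12\int_{-R}^Ru_x(\rho)\,d\rho$ for all $x$, and $\iint|u_x(\rho)|^2\,d\rho\,d\mu(x)\leq2\|\mu\|_A\|f\|_2^2$. So $u_x\in L^2(\RR)$ for $\mu$-almost every $x$.

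Take such an $x$ with $B(x,\delta)\subset V$, and let $\varphi\in C_c^\infty(-\delta,\delta)$ be even. By the finite speed of propagation for the wave equation, $\widehat\varphi(|\xi|)=\int\varphi(t)\cos(2\pi t|\xi|)\,dt$ is the Fourier transform of a smooth function $k$ supported in $B(0,\delta)$. Therefore
\[
\int\widehat{u_x}\,\varphi=\int u_x\,\widehat\varphi=2\,(k*f)(x)=0 .
\]
As $\widehat{u_x}$ is even, it vanishes on $(-\delta,\delta)$, and so $\widehat{u_x}(t)/t$ is integrable. By the Riemann--Lebesgue lemma,
\[
S_Rf(x)=\int\widehat{u_x}(t)\,\frac{\sin2\pi Rt}{2\pi t}\,dt\longrightarrow0 .\qedhere
\]
\end{proof}

The next lemma says that very large spheres see only integrals over lines.

\begin{lemma}\label{flat}
\begin{enumerate}[(a)]
\item If $\nu$ is a continuous real function supported in $B$, then $\|\nu\|_X\leq C\|\nu\|_\cK$.
\item Let $\nu=\nu_0*\psi_r$, where $0<r\leq1/2$ and $\nu_0$ is a real measure on $[-1,1]^d$ of total variation at most $2$. Put $\rho(r)=r^{-2d-3}$. Then for $A\in\cK$ and $\rho\geq\rho(r)$,
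\[
\|\nu\|_{A,\rho}\leq C\min\{\|\nu\|_X,\|\nu\|_{A,\rho(r)}\}+Cr .
\]
\end{enumerate}
\end{lemma}

To describe divergence we need some more notation. For $\chi\in C_c^\infty(\RR^d)$ and $\omega\in S^{d-1}$ let
\[
\|\chi\|_*=\sup_\zeta\,(1+|\zeta|)^{d+1}|\widehat\chi(\zeta)|,\qquad
H_\omega\chi(x)=\int_{\zeta\cdot\omega<0}\widehat\chi(\zeta)e(x\cdot\zeta)\,d\zeta .
\]
Integrating over the symmetric difference of two half-spaces, we get
\begin{equation}\label{Hlip}
|H_\theta\chi(x)-H_\omega\chi(x)|\leq C|\theta-\omega|\,\|\chi\|_* .
\end{equation}
The usual formula for the Hilbert transform gives
\begin{equation}\label{hilbert}
H_\omega\chi(x)=\frac i{2\pi}\int_\RR\chi(x+t\omega)\,\frac{dt}t ,\qquad x\notin\supp\chi .
\end{equation}
We also have
\begin{equation}\label{mod}
S_R(\chi e_\eta)(x)=e_\eta(x)\int_{|\eta+\zeta|<R}\widehat\chi(\zeta)e(x\cdot\zeta)\,d\zeta .
\end{equation}
The ball $|\zeta|<\big||\eta|-R\big|$ lies entirely inside or entirely outside the domain of integration, and the integral over all $\zeta$ equals $\chi(x)$. Hence
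\begin{equation}\label{off}
|S_R(\chi e_\eta)(x)|\leq\frac{C\|\chi\|_*}{1+\big||\eta|-R\big|},\qquad x\notin\supp\chi .
\end{equation}

Let $\cD$ be the set of smooth probability densities with compact support in $B$. The two steps of our construction are as follows.

\begin{lemma}\label{riesz}
Suppose that $\cK$ contains no similarity. Let $\phi\in\cD$, $\omega\in S^{d-1}$ and $\lambda,\delta>0$. There are trigonometric polynomials $W,u,G$, where $W\geq0$, $u$ is real, $|G|\leq3$ and $G$ has no constant term, such that the following holds for all sufficiently large $R$. Let $\phi^R\in\cD$ be the normalised multiple of $\phi(x)W(Rx)$. Then
\begin{enumerate}[(a)]
\item $\|\phi^R-\phi\|_\cK\leq\delta$;
\item $\int(u(Rx)-\lambda)^2\phi^R(x)\,dx\leq1$;
\item for all $\chi\in C_c^\infty(\RR^d)$ and $x\notin\supp\chi$,
\[
\big|S_R\big(\chi\,G(R\,\cdot)\big)(x)-H_\omega\chi(x)\,u(Rx)\big|\leq\|\chi\|_* .
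\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{thin}
Given $\cK$, $\phi\in\cD$ and $\delta>0$, there is a constant $C_1$ with the following property. For all sufficiently small $r$ there is $\phi'\in\cD$ such that $\|\phi'-\phi\|_\cK\leq\delta$, $\supp\phi'\subset\supp\phi$, and $\supp\phi'$ is covered by at most $C_1r^{1-d}\log(1/r)$ balls of radius $r$.
\end{lemma}

For random Cantor sets we will prove the following.

\begin{lemma}\label{cantor}
Assume \eqref{sum}. For each $\cK$, the natural measure almost surely satisfies $\|\mu\|_\cK<\infty$.
\end{lemma}

Lemmas \ref{flat} and \ref{riesz} are proved in Section \ref{sec:geo}, and Lemmas \ref{thin} and \ref{cantor} in Section \ref{sec:prob}. We now derive the results of the introduction from them.

\begin{proof}[Proof of Theorem \ref{random}]
Write $GL_d(\RR)$ as a countable union of compact sets, apply Lemma \ref{cantor} to each, and use Lemma \ref{loc}.
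\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to take $0<\eps<1/2$ and to prove (i) with the constant $(1+2\eps)/(1-\eps)$. Let $v$ be the volume of the unit ball of $\RR^{d-1}$. The function $(1-|x|^2)^{-1/2}$, familiar from the plank problem, has integral $\pi$ over every chord of $B$, and hence integral $\pi v$ over $B$. Cutting it off smoothly near the boundary and normalising, we obtain $\phi_0\in\cD$ with $\|\phi_0\|_X\leq(1+\eps)/v$.

Let $\cK_1\subset\cK_2\subset\cdots$ be compact sets whose union consists of the matrices in $GL_d(\RR)$ that are not similarities. Let $(\omega_n)$ be a dense sequence in $S^{d-1}$, and put $\lambda_n=4^n/\eps$.

\emph{The construction.} At stage $n\geq1$ we choose $\delta_n\in(0,2^{-n})$ and apply Lemma \ref{riesz} to $\cK_n,\phi_{n-1},\omega_n,\lambda_n,\delta_n$. This gives $W_n,u_n,G_n$. We then choose $R_n\geq n$ so large that the conclusions of that lemma hold, and put
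\[
p_n(x)=(u_n(R_nx)-\lambda_n)^2,\qquad F_n(x)=G_n(R_nx),\qquad \widetilde\phi_n=\phi_{n-1}^{R_n}.
\]
Finally we choose $\delta_n'\in(0,\delta_n)$ and apply Lemma \ref{thin} to $\cK_n,\widetilde\phi_n,\delta_n'$. This gives $\phi_n\in\cD$ whose support lies in $\supp\phi_{n-1}$ and is covered by at most $t_n^{1-d-1/n}$ balls of some radius $t_n<1/n$. Moreover
\begin{equation}\label{step}
\|\phi_n-\phi_{n-1}\|_{\cK_n}\leq2\delta_n .
\end{equation}

We impose further conditions on these choices. If $\nu$ is continuous and supported in $B$, then integrating first along lines orthogonal to $\xi$ and using Lemma \ref{flat}(a) gives
\[
|\widehat\nu(\xi)|\leq v\|\nu\|_X\leq C\|\nu\|_{\cK_1}.
\]
The $p_j$ are trigonometric polynomials, so by taking $\delta_n$ small we can ensure that
\begin{equation}\label{small}
\|\phi_n-\phi_{n-1}\|_X\leq\frac{\eps}{2^nv},\qquad
\Big|\int p_j\,(\phi_n-\phi_{n-1})\Big|\leq2^{-n}\quad(j<n).
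\end{equation}
For the same reason, Lemma \ref{riesz}(b) and a small choice of $\delta_n'$ give
\begin{equation}\label{var}
\int p_n\phi_n\leq2 .
\end{equation}
The polynomial $G_n$ is fixed before $R_n$ is chosen, and its frequencies are nonzero. So by \eqref{off} we can take $R_n$ so large that
\begin{equation}\label{cross}
|S_{R_n}(\chi F_j)(x)|+|S_{R_j}(\chi F_n)(x)|\leq\|\chi\|_*\qquad(j<n)
\end{equation}
for all $\chi\in C_c^\infty(\RR^d)$ and $x\notin\supp\chi$.

By \eqref{small} the functions $\widehat{\phi_n}$ converge uniformly. Thus $\phi_n$ converges weakly to a probability measure $\mu_\infty$, supported in $\bigcap_n\supp\phi_n$. By \eqref{small} and \eqref{var} we have $\int p_n\,d\mu_\infty\leq3$. Define the compact set
\[
E=\{x\in\supp\mu_\infty:\ u_n(R_nx)\geq\lambda_n/2\text{ for all }n\geq1\}.
\]
Chebyshev's inequality gives $\mu_\infty(E)\geq1-\sum_n12\lambda_n^{-2}\geq1-\eps$. Let $\mu$ be the normalised restriction of $\mu_\infty$ to $E$, so that $\mu\leq\mu_\infty/(1-\eps)$.

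\emph{Part (i) and the dimension.} By \eqref{small} we have $\|\phi_n\|_X\leq(1+2\eps)/v$ for all $n$. A tube is open and its cross-section has volume $v(w(T)/2)^{d-1}$, so
\[
\mu_\infty(T)\leq\liminf_{n\to\infty}\int_T\phi_n\leq(1+2\eps)(w(T)/2)^{d-1}.
\]
This proves (i). It also gives $\mu(B(x,t))\leq Ct^{d-1}$, whence $\dim_HE\geq d-1$. The covers of $\supp\phi_n$ show that $\dim_HE\leq d-1$.

\emph{Part (ii).} Since $E$ is closed and has no interior, $U\setminus E$ contains a closed ball. Let $\chi\geq0$ be a nonzero smooth function supported in this ball, and put
\[
f=\chi\sum_{n\geq1}2^{-n}F_n .
\]
The series converges uniformly, so $f$ is continuous and $S_R$ may be applied term by term. For $x\in E$, Lemma \ref{riesz}(c) and \eqref{cross} give
\[
|S_{R_n}f(x)|\geq2^{-n}u_n(R_nx)\,|H_{\omega_n}\chi(x)|-\|\chi\|_*
\geq2^{n}|H_{\omega_n}\chi(x)|-\|\chi\|_* .
\]
Let $\omega$ be the direction from $x$ to a point where $\chi>0$. Our ball is convex and does not contain $x$, so $\chi(x+t\omega)=0$ for $t\leq0$. Hence $H_\omega\chi(x)\neq0$ by \eqref{hilbert}. Along a subsequence with $\omega_n\to\omega$, it follows from \eqref{Hlip} that $|S_{R_n}f(x)|\to\infty$.

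\emph{Part (iii).} If $A\in GL_d(\RR)$ is not a similarity, then $A\in\cK_m$ for some $m$. By lower semicontinuity, \eqref{step} and Lemma \ref{AH},
\[
(1-\eps)\|\mu\|_A\leq\|\mu_\infty\|_A\leq\|\phi_m\|_A+\sum_{n>m}2\delta_n<\infty .
\]
Lemma \ref{loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (i), any cover of $E$ by tubes satisfies $\sum_iw(T_i)^{d-1}\geq2^{d-1}/(1+\eps)$. Let $A$ be a similarity of ratio $c$, for instance the identity. Take $f$ from (ii) with $U=A^{-1}(\RR^d\setminus\overline B)$. Then $f\circ A^{-1}$ vanishes on $B$ and $S_R(f\circ A^{-1})(Ax)=S_{cR}f(x)$, so $A(E)$ is an SDLP. If $A$ is not a similarity, then $A(E)$ is not an SDLP by (iii).
\end{proof}

\section{Geometric part}\label{sec:geo}

We first compare large spheres with hyperplanes.

\begin{proof}[Proof of Lemma \ref{flat}]
In both parts we may assume that $\nu$ is continuous, is supported in $[-2,2]^d$ and satisfies $\|\nu\|_1\leq2$. Then $|\widehat\nu|+|\nabla\widehat\nu|\leq C$. Fix $A\in\cK$ and write $\Gamma_\rho=\Gamma_{A,\rho}(\nu)$.

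For $\omega\in S^{d-1}$ let $\Gamma^\omega$ be the operator on $L^2(\omega^\perp)$ with kernel $\widehat\nu(A^t(y-y'))$. The Fourier transform on $\omega^\perp$ turns it into multiplication by the density of the orthogonal projection of $A_*\nu$, which is the continuous function
\[
z\longmapsto|\det A|^{-1}\int_\RR\nu(A^{-1}z+tA^{-1}\omega)\,dt .
\]
Therefore
\begin{equation}\label{xray}
C^{-1}\|\nu\|_X\leq\sup_\omega\|\Gamma^\omega\|\leq C\|\nu\|_X .
\end{equation}

Let $K\geq1$ and $\rho\geq2K$, and consider the disc and the cap
\[
\Delta=\{y\in\omega^\perp:|y|\leq K\},\qquad
\Omega=\{y+\sqrt{\rho^2-|y|^2}\,\omega:y\in\Delta\}.
\]
This parametrisation of $\Omega$ has Jacobian $j(y)=1+O(K^2/\rho^2)$, and the height varies by at most $K^2/\rho$. So $1_\Omega\Gamma_\rho1_\Omega$ is unitarily equivalent to an operator on $L^2(\Delta)$ with kernel
\[
\sqrt{j(y)j(y')}\;\widehat\nu\big(A^t(y-y')+O(K^2/\rho)\big)=\widehat\nu(A^t(y-y'))+O(K^2/\rho).
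\]
Since $\Delta$ has measure at most $CK^{d-1}$, we obtain
\begin{equation}\label{cap}
\Big|\,\|1_\Omega\Gamma_\rho1_\Omega\|-\|1_\Delta\Gamma^\omega1_\Delta\|\,\Big|\leq CK^{d+1}/\rho .
\end{equation}
Letting $\rho\to\infty$ and then $K\to\infty$ gives $\|\Gamma^\omega\|\leq\|\nu\|_A$. With \eqref{xray} this proves (a).

For (b), partition $\RR^d$ into a grid of cubes $Q$ of side $r^{-2}$, and write $\Gamma_\rho=\sum_{Q,Q'}1_Q\Gamma_\rho1_{Q'}$. Since $|\widehat\nu(\zeta)|\leq2|\widehat\psi(r\zeta)|$, Schur's test bounds the total contribution of the pairs with disjoint closures by
\[
C\sup_\xi\int_{|\xi-\eta|\geq r^{-2}}(r|\xi-\eta|)^{-2d}\,d\sigma(\eta)\leq Cr^2 .
\]
The other pairs fall into $3^d$ classes according to the position of $Q'$ relative to $Q$. By orthogonality, the norm of the sum over one class is the largest norm of its terms. For such a pair, $\Sigma_\rho\cap(Q\cup Q')$ lies in a cap $\Omega$ as above with $K=2\sqrt d\,r^{-2}$; note that $2K\leq\rho(r)$ and $K^{d+1}/\rho(r)\leq Cr$. Thus \eqref{cap} gives
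\[
\|\Gamma_\rho\|\leq3^d\sup_\omega\|1_\Delta\Gamma^\omega1_\Delta\|+Cr .
\]
The supremum is at most $C\|\nu\|_X$ by \eqref{xray}. It is also at most $\|\Gamma_{\rho(r)}\|+Cr$, by \eqref{cap} for the radius $\rho(r)$.
\end{proof}

We turn to the incidence bound behind Lemma \ref{riesz}. The real polynomials of degree at most $2$ on $\RR^d$ form a vector space of dimension $L=\binom{d+2}2$. Let $\cQ$ be the set of those which do not vanish identically on any sphere of radius $1$. This set is invariant under translations of $\RR^d$. Given vectors $\theta_1,\dots,\theta_J$ and $m\in\{-1,0,1\}^J$, we write
\[
\theta(m)=\sum_jm_j\theta_j,\qquad|m|=\sum_j|m_j| .
\]

\begin{lemma}\label{generic}
For every $J$, every nonempty open subset of $S^{d-1}$ contains vectors $\theta_1,\dots,\theta_J$, linearly independent over $\mathbb Q$, such that $|\theta(m)|\neq1$ whenever $|m|\geq2$, and
\begin{equation}\label{incidence}
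\sum_{m\neq0,\ q(\theta(m))=0}a^{|m|}\leq4La\qquad\text{for all }q\in\cQ\text{ and }0<a\leq\frac1{4L}.
\end{equation}
\end{lemma}

\begin{proof}
For a finite set $Z\subset\RR^d$ let $V(Z)$ be the space of polynomials of degree at most $2$ that vanish on $Z$. Whenever $V(Z)$ meets $\cQ$, fix some $q_Z\in V(Z)\cap\cQ$.

We choose the vectors one at a time. Let $\Theta_k$ be the set of sums $\sum_{j\leq k}m_j\theta_j$ with $m_j\in\{-1,0,1\}$, so that $\Theta_0=\{0\}$. We require that $\theta_k$ lie outside the rational span of its predecessors, that $|p\pm\theta_k|\neq1$ for all nonzero $p\in\Theta_{k-1}$, and that
\begin{equation}\label{avoid}
q_Z(p\pm\theta_k)\neq0
\end{equation}
for all $p\in\Theta_{k-1}$ and all $Z\subset\Theta_{k-1}$ for which $q_Z$ is defined. This excludes a countable set and the zero sets of finitely many real analytic functions on the connected manifold $S^{d-1}$, none of them identically zero. So almost every $\theta_k$ is admissible, and only \eqref{incidence} remains to be checked.

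Let $q\in\cQ$ and $Z_k=\{p\in\Theta_k:q(p)=0\}$. The spaces $V(Z_0)\supset V(Z_1)\supset\cdots$ all contain $q$. Call $k$ \emph{active} if $q$ vanishes at some point $p\pm\theta_k$ with $p\in\Theta_{k-1}$. Such a point belongs to $Z_k$, while $q_{Z_{k-1}}$ does not vanish there by \eqref{avoid}. Thus $\dim V(Z_k)<\dim V(Z_{k-1})$, and there are at most $L$ active indices.

Let $s$ be the supremum over $q\in\cQ$ of the sum in \eqref{incidence}; it is finite. For a given $q$, group the terms according to the largest index $k$ with $m_k\neq0$ and the sign of $m_k$. This index is active, so there are at most $2L$ groups. If $m'$ is obtained from $m$ by setting $m_k$ to zero, then $\theta(m')$ is a zero of $q(\,\cdot+m_k\theta_k)\in\cQ$. Allowing for $m'=0$, each group contributes at most $a(1+s)$. Hence $s\leq2La(1+s)$, and so $s\leq4La$.
\end{proof}

\begin{remark}
Unit spheres must be excluded. The one centred at $-\theta_1$ passes through $0$ and through all the points $\pm\theta_j-\theta_1$. Its contribution is at least $2(J-1)a^2$, which is about $2\lambda^2$ for the value of $a$ used below.
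\end{remark}

\begin{proof}[Proof of Lemma \ref{riesz}]
Let $J$ be a large integer, to be chosen in terms of $d,\cK,\phi,\lambda,\delta$, and such that $a=\lambda/\sqrt J\leq1/(4L)$. Take $\theta_1,\dots,\theta_J$ from Lemma \ref{generic} with $|\theta_j-\omega|<1/J$, and define
\begin{align*}
W(x)&=\prod_{j=1}^J\big(1+2a\cos(2\pi\theta_j\cdot x)\big)=\sum_ma^{|m|}e_{\theta(m)}(x),\\
u(x)&=J^{-1/2}\sum_{j=1}^J\cos(2\pi\theta_j\cdot x),\\
G(x)&=\prod_{j=1}^J\big(1+iJ^{-1/2}\sin(2\pi\theta_j\cdot x)\big)-1 .
\end{align*}
Then $W\geq0$ and $|G|\leq(1+1/J)^{J/2}+1\leq3$. (Using imaginary coefficients to obtain a bounded Riesz product is a classical device of Salem and Zygmund.) Since $\theta(m)\neq0$ for $m\neq0$, the constant terms of $W$ and $G$ are $1$ and $0$.

For any trigonometric polynomial $p$, the integral $\int p(Rx)\phi(x)\,dx$ tends to the constant term of $p$ as $R\to\infty$. In particular $\phi^R(x)=c_R\phi(x)W(Rx)$ with $c_R\to1$.

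\emph{Part (a).} Put $\nu_R(x)=\phi(x)(W(Rx)-1)$. Let $A\in\cK$, let $A'=(A^t)^{-1}$, and write $v_m=A'\theta(m)$. The kernel of $\Gamma_{A,\rho}(\nu_R)$ is
\[
\sum_{m\neq0}a^{|m|}\,\widehat\phi\big(A^t(\xi-Rv_m-\eta)\big).
\]
The function $\widehat\phi$ decays rapidly, and
\[
\int_{\Sigma_\rho}(1+|y-\eta|)^{-d}\,d\sigma(\eta)\leq\frac{C}{1+\big||y|-\rho\big|}.
\]
So Schur's test gives
\begin{equation}\label{schur}
\|\nu_R\|_\cK\leq C_\phi\sup_{A\in\cK,\ \xi\in\RR^d}\ \sum_{m\neq0}\frac{a^{|m|}}{1+\big||\xi-Rv_m|-|\xi|\big|},
\end{equation}
where $C_\phi$ depends on $d,\cK,\phi$ but not on $J$ or $R$.

Consider the compact family $\cQ_0$ of polynomials
\[
q(\zeta)=\alpha|A'\zeta|^2-b\cdot A'\zeta,\qquad A\in\cK,\quad\alpha\geq0,\quad b\in\RR^d,\quad\alpha+|b|=1 .
\]
We claim that $\cQ_0\subset\cQ$. Suppose that such a $q$ vanishes on $p+S^{d-1}$. The identity
\[
q(p+\theta)+q(p-\theta)=2q(p)+2\alpha|A'\theta|^2
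\]
shows that $\alpha|A'\theta|^2$ is constant on $S^{d-1}$. As $A$ is not a similarity, $\alpha=0$. But then the zero set of $q$ is a hyperplane, which contains no sphere. This proves the claim.

There is $\kappa>0$ such that
\begin{equation}\label{robust}
\sum_{m\neq0,\ |q(\theta(m))|<\kappa}a^{|m|}\leq4La\qquad\text{for all }q\in\cQ_0 .
\end{equation}
Otherwise we could take counterexamples with $\kappa\to0$, and pass to a subsequence along which the set of indices $m$ is constant and the polynomials converge. The limit would violate \eqref{incidence}.

Given $A$, $\xi$ and $R$, take the polynomial $q\in\cQ_0$ with $\alpha=R/(R+2|\xi|)$ and $b=2\xi/(R+2|\xi|)$. Then
\[
\big||\xi-Rv_m|-|\xi|\big|=\frac{R\,(R+2|\xi|)\,|q(\theta(m))|}{|\xi-Rv_m|+|\xi|}\geq\frac{R\,|q(\theta(m))|}{1+|v_m|}.
\]
Since $|v_m|\leq CJ$, the terms of \eqref{schur} with $|q(\theta(m))|\geq\kappa$ tend to zero as $R\to\infty$, uniformly in $A$ and $\xi$. By \eqref{robust},
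\[
\limsup_{R\to\infty}\|\nu_R\|_\cK\leq4LC_\phi\lambda/\sqrt J ,
\]
which is less than $\delta$ if $J$ is large. Since $\phi^R-\phi=c_R\nu_R+(c_R-1)\phi$, and $\|\phi\|_\cK<\infty$ by Lemma \ref{AH}, part (a) follows.

\emph{Part (b).} The integral tends to the constant term of $(u-\lambda)^2W$. By the rational independence of the $\theta_j$, this term equals
\[
\EE\Big(J^{-1/2}\sum_j\cos(2\pi t_j)-\lambda\Big)^2,
\]
where the $t_j$ are independent with density $1+2a\cos2\pi t$ on $[0,1]$. Each cosine has mean $a=\lambda/\sqrt J$ and second moment $1/2$. So the limit is $1/2-a^2<1$.

\emph{Part (c).} The terms of $G$ with $|m|\geq2$ have frequencies off the unit sphere. By \eqref{off} they contribute $o(1)\|\chi\|_*$ to $S_R(\chi\,G(R\,\cdot))(x)$. Here and below, $o(1)$ tends to zero as $R\to\infty$, uniformly in $\chi$ and $x$. The remaining terms of $G$ add up to
\[
\tfrac12J^{-1/2}\sum_j(e_{\theta_j}-e_{-\theta_j}).
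\]
For a unit vector $\theta$, the set
\[
\{\zeta:|R\theta+\zeta|<R\}=\{\zeta:2\theta\cdot\zeta<-|\zeta|^2/R\}
\]
increases with $R$ to the half-space $\theta\cdot\zeta<0$. Since $(1+|\zeta|)^{-d-1}$ is integrable, \eqref{mod} gives
\[
S_R(\chi e_{R\theta})(x)=e_\theta(Rx)H_\theta\chi(x)+o(1)\|\chi\|_* .
\]
By \eqref{Hlip} and \eqref{hilbert} we have $|H_{\pm\theta_j}\chi(x)\mp H_\omega\chi(x)|\leq CJ^{-1}\|\chi\|_*$. Summing over $j$, we conclude that
\[
\big|S_R\big(\chi\,G(R\,\cdot)\big)(x)-H_\omega\chi(x)\,u(Rx)\big|\leq\big(CJ^{-1/2}+o(1)\big)\|\chi\|_* .
\]
This gives (c) when first $J$ and then $R$ are large.
\end{proof}

The last geometric lemma reduces the family of all lines to a finite one. It is a variant of lemmas in \cite{ss,chen}.

\begin{lemma}\label{lines}
For each $n\geq1$ there is a deterministic family $\mathcal L_n$ of at most $r_n^{-C}$ lines such that, for every realisation of the random Cantor set,
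\[
\|\mu_n\|_X\leq\max_{\ell\in\mathcal L_n}\int_\ell\mu_n\,d\mathcal H^1+r_n .
\]
\end{lemma}

\begin{proof}
Parametrise each line that meets $[0,1]^d$ by arc length, as $x(t)$ with $x(0)\in[0,1]^d$. Only the range $|t|\leq d$ matters. The value $\mu_n(x(t))$ is determined by the $d$ integers $\lfloor x_i(t)/r_n\rfloor$. Each of these is a monotone step function on $[-d,d]$, with at most $C/r_n$ equally spaced unit jumps. For each $i$, record its initial and final values, together with the positions of its first and last jumps (if any) rounded down to multiples of $\kappa=cr_n^{d+2}$. There are at most $r_n^{-C}$ possible records. Let $\mathcal L_n$ contain one line for each record that occurs.

If two lines have the same record, their corresponding jumps are within $\kappa$ of each other. So their step functions agree outside a set of length $C\kappa/r_n$, which is at most $r_n^{d+1}$ if $c=c(d)$ is small. Since $0\leq\mu_n\leq r_n^{-d}$, the two line integrals differ by at most $r_n$.
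\end{proof}

\section{Probabilistic part}\label{sec:prob}

We follow the scheme of \cite{ss,chen}, which combines a large deviation bound with a finite net, but we apply it to the operators $\Gamma_{A,\rho}$. A net can handle only radii $\rho$ up to a power of the inverse of the current scale. Larger radii are dealt with by Lemma \ref{flat}, and this is why no factor $\log\rho$ is lost.

We use the matrix Bernstein inequality \cite[Theorem 1.4]{tropp}. If $X_i$ are finitely many independent self-adjoint $k\times k$ random matrices with $\EE X_i=0$ and $\|X_i\|\leq\gamma$, then
\[
\PP\Big(\Big\|\sum_iX_i\Big\|\geq t\Big)\leq2k\exp\Big(-\frac{t^2/2}{\|\sum_i\EE X_i^2\|+\gamma t/3}\Big).
\]
Suppose that $Y_i$ are independent and positive semidefinite with $\|Y_i\|\leq\gamma$, and put $Y=\sum_iY_i$. Then $X_i=Y_i-\EE Y_i$ satisfies $\|X_i\|\leq\gamma$ and $\EE X_i^2\leq\EE Y_i^2\leq\gamma\,\EE Y_i$. Hence, for $0<\tau\leq1$,
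\begin{equation}\label{bern}
\PP\big(\|Y-\EE Y\|\geq\tau(1+\|\EE Y\|)\big)\leq2k\exp\Big(-\frac{\tau^2}{3\gamma}\Big).
\end{equation}

\begin{lemma}\label{sample}
Let $0<r\leq1/2$ and $0<\tau\leq1$. Let $\nu=\sum_i\nu_i$ be a random probability density on $[-1,1]^d$, where the $\nu_i$ are finitely many independent nonnegative functions with $\|\nu_i\|_\cK\leq\gamma$. Then, outside an event of probability at most $r^{-C}\exp(-\tau^2/(3\gamma))$,
\[
\|\nu-\EE\nu\|_{A,\rho}\leq\tau(1+\|\EE\nu\|_{A,\rho})+Cr
\]
for all $A\in\cK$ and $0<\rho\leq\rho(r)$.
\end{lemma}

\begin{proof}
By rescaling we may regard $\Gamma_{A,\rho}(\nu)$ as the operator on $L^2(S^{d-1})$ with kernel $\rho^{d-1}\widehat\nu(\rho A^t(\theta-\theta'))$. For $A\in\cK$ and $\rho\leq\rho(r)$, this is a Lipschitz function of $(A,\rho,\theta,\theta')$ with constant at most $C\rho(r)^d$. The same holds with $\EE\nu$ in place of $\nu$.

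Put $\kappa=r\rho(r)^{-d}$. Choose a $\kappa$-dense subset of $\cK\times(0,\rho(r)]$ and a Borel partition of $S^{d-1}$ into cells of diameter at most $\kappa$, each with at most $r^{-C}$ members. Let $\Pi$ be the orthogonal projection onto the functions that are constant on cells. If $(A_0,\rho_0)$ is a point of the net within $\kappa$ of $(A,\rho)$, then the kernels of $\Gamma_{A,\rho}(\nu)$ and $\Pi\Gamma_{A_0,\rho_0}(\nu)\Pi$ differ by at most $Cr$. So these operators differ by at most $Cr$ in norm, and likewise for $\EE\nu$.

It remains to apply \eqref{bern} to $Y_i=\Pi\Gamma_{A_0,\rho_0}(\nu_i)\Pi$ on the range of $\Pi$, and to add the exceptional probabilities over the net.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
We can approximate $\phi$ uniformly by members of $\cD$ with compact support in the open set $\{\phi>0\}$. By Lemma \ref{AH}, one of them, say $\widetilde\phi$, satisfies $\|\widetilde\phi-\phi\|_\cK\leq\delta/2$.

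Let $N=\lfloor C_1r^{1-d}\log(1/r)\rfloor$. Choose independent points $x_1,\dots,x_N$ with density $\widetilde\phi$, and put
\[
\nu_i=N^{-1}\psi_r(\,\cdot-x_i),\qquad\nu=\sum_i\nu_i .
\]
For small $r$ we have $\nu\in\cD$ and $\supp\nu\subset\supp\phi$. Also $\EE\nu=\widetilde\phi*\psi_r$, and by Lemma \ref{AH},
\[
\|\nu_i\|_\cK\leq\frac{C}{C_1\log(1/r)},\qquad\|\EE\nu\|_\cK\leq C\|\widetilde\phi\|_\infty .
\]
Given $\tau\in(0,1]$, we can take $C_1$ so large that the exceptional probability in Lemma \ref{sample} is less than $1$ for all small $r$. Fix a realisation outside the exceptional event. The function
\[
\nu-\EE\nu=\Big(N^{-1}\sum_i\delta_{x_i}-\widetilde\phi\Big)*\psi_r
\]
has the form required in Lemma \ref{flat}(b). So the bound for $\rho\leq\rho(r)$ extends to all $\rho$ at the cost of a constant:
\[
\|\nu-\EE\nu\|_\cK\leq C\tau(1+\|\widetilde\phi\|_\infty)+Cr .
\]
Finally, $\|\EE\nu-\widetilde\phi\|_\cK\to0$ as $r\to0$, by Lemma \ref{AH}. Choosing first $\tau$ and then $r$ small, we may take $\phi'=\nu$.
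\end{proof}

\begin{proof}[Proof of Lemma \ref{cantor}]
In this proof constants may also depend on $M$. Note that $M^{-n}\leq r_n\leq2^{-n}$. Put $\tau_n=C_2\sqrt{n/\beta_n}$, where $C_2$ is a large constant. By \eqref{sum} we have $\sum_n\tau_n<\infty$, and we consider only those $n$ for which $\tau_n\leq1$.

Condition on the first $n-1$ generations. Then $\mu_n$ is the sum of the independent functions $\mu_n1_Q$, where $Q$ runs over the cubes of generation $n-1$, and its expectation equals $\mu_{n-1}$ at every point. Each $\mu_n1_Q$ is bounded by $(\beta_nr_n)^{-1}$ and is supported in a cube of side at most $Mr_n$. Hence, using Lemma \ref{AH},
\[
\|\mu_n1_Q\|_\cK+\|\mu_n1_Q\|_X\leq C/\beta_n .
\]
Apply Lemma \ref{sample} with $r=r_n$ and $\tau=\tau_n$. For each line $\ell$ of the family $\mathcal L_n$ in Lemma \ref{lines}, apply also \eqref{bern}, with $k=1$, to the numbers $\int_\ell\mu_n1_Q\,d\mathcal H^1$. If $C_2$ is large, all the exceptional events together have probability at most
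\[
M^{Cn}\exp(-C_2^2n/C)\leq2^{-n}.
\]
By the Borel--Cantelli lemma, almost surely there is $n_0$ such that for all $n>n_0$,
\begin{align}
1+\|\mu_n\|_X&\leq(1+\tau_n+r_n)(1+\|\mu_{n-1}\|_X),\label{recX}\\
1+\|\mu_n\|_{A,\rho}&\leq(1+\tau_n+Cr_n)(1+\|\mu_{n-1}\|_{A,\rho}),\label{recA}
\end{align}
where the second inequality holds for all $A\in\cK$ and $\rho\leq\rho(r_n)$. Fix such a realisation. The product $C_3=\prod_n(1+\tau_n+Cr_n)$ is finite, and \eqref{recX} shows that $\sup_n\|\mu_n\|_X<\infty$.

Now let $A\in\cK$ and $\rho>0$, and let $n\geq n_0$ be the least integer with $\rho\leq\rho(r_{n+1})$. Iterating \eqref{recA} from generation $n+1$ onwards and passing to the limit, we get
\[
\|\mu\|_{A,\rho}\leq C_3(1+\|\mu_n\|_{A,\rho}).
\]
If $n=n_0$, then $\|\mu_n\|_{A,\rho}\leq C\|\mu_{n_0}\|_\infty$ by Lemma \ref{AH}. Otherwise $\rho>\rho(r_n)$. Since $\mu_n$ is constant on the grid cubes of side $r_n$, and $\psi$ is bounded below on $B(0,1/2)$, we have $\mu_n\leq C\mu_n*\psi_{r_n}$. Monotonicity and Lemma \ref{flat}(b) then give
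\[
\|\mu_n\|_{A,\rho}\leq C\|\mu_n*\psi_{r_n}\|_X+C\leq C\|\mu_n\|_X+C .
\]
In both cases we have a bound independent of $A$ and $\rho$, so $\|\mu\|_\cK<\infty$.
\end{proof}

\end{document}
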